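# The ground state of the Hecke operators is a Kähler potential

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction

§1. Some Basic Results on the Hecke Correspondence

§2. Key Positivity Lemma after Berndtsson

§3. Construction of the Ground State

§4. Positivity of Curvature: Rank Two

§5. Positivity of Curvature: Higher Rank

§6. References

## §0. Introduction.

This paper concerns the complex geometry of the ground state in the analytic Langlands correspondence. By [Brascamp-Lieb76], the ground state of a Schrödinger operator with convex potential is log-concave. We ask whether the ground state of the Hecke operators has the corresponding complex convexity, and we answer the question for rank two bundles.

Let $X$ be a nonsingular complex projective curve of genus $g\ge 3$. Let $M_0$ and $M_1$ be the moduli spaces of semistable rank two bundles with fixed determinant of degree $0$ and $1$, and let $M_0^s\subset M_0$ be the stable locus. The square integrable half-densities on $M_0^s\sqcup M_1$ which are invariant under the group $J[2]$ of 2-torsion line bundles form the Hilbert space attached to $PGL_2$.

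Following [Braverman-Kazhdan06], [EFK23] defines commuting Hecke operators $H_x$, $x\in X$, on this space, and conjectures that they are compact. Compactness is proved in [EFK22] for the analogous operators on parabolic bundles over $\mathbb P^1$, and in [Polishchuk26] in every genus. The eigenfunction $\psi=(\psi_0,\psi_1)$ of the largest eigenvalue is called the ground state.

A positive half-density $e^{-\varphi}|dz_1\wedge\dots\wedge dz_n|$ is the same thing as a Hermitian metric on $K^{-1/2}$. We call $\varphi$ its weight and $dd^c\varphi$ its curvature. The works above give no information on the sign of the curvature of $\psi$, and to our knowledge the question has not been raised before. Our answer is the following.

**Main Theorem.**

*(i) The ground state is continuous and nowhere zero on $M_0^s\sqcup M_1$, and its weight is strictly plurisubharmonic near every stable bundle. In particular, its curvature on the Fano manifold $M_1$ is a Kähler current with continuous potentials in the class $\frac12c_1(M_1)$.*

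*(ii) On the locus of very stable bundles, its curvature is a real-analytic Kähler metric.*

*(iii) Let $h$ be any continuous positive half-density on $M_1$ and let $x\in X$. Then $\|H_x\|^{-2k}H_x^{2k}h$ converges uniformly to a positive multiple of $\psi_1$. If $h$ has semipositive curvature, then so does every $H_x^kh$.*

We abbreviate plurisubharmonic to psh, and call $\varphi$ strictly psh if locally $\varphi-\varepsilon|z|^2$ is psh for some $\varepsilon>0$. A bundle is very stable if it has no nonzero nilpotent Higgs field. Such bundles form a dense Zariski open set [Laumon88].

The Hecke correspondence thus determines a Kähler metric on the moduli space which depends only on $X$. Equivalently, the volume form $\psi^2$, which is the stationary measure of the associated random walk by Hecke modifications, has positive Ricci form.

The argument runs as follows.

In §1 we study the double Hecke modifications of a stable bundle of odd degree. Some of them are unstable, so $H_x^2$ is a singular integral. We show that the singularities are isolated and uniformly integrable.

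In §2 we give a strict form of the positivity theorem of [Berndtsson09] for $\mathbb P^1$-fibrations. It applies because the Hecke transform of a metric is exactly the $L^2$ metric on the direct image of an adjoint line bundle.

In §3 we obtain $\psi_1$ as a uniform limit of iterates. The existence of $\psi$ in $L^2$ follows from [Polishchuk26] and is not claimed as new. That paper also uses the dominance of a high power of the Hecke correspondence. Passing convexity to the limit of an iteration is the method of [Brascamp-Lieb76], and is used for Bergman kernels in [Tsuji10] and [Berman13].

§4 contains the proof of strict positivity, which does not pass to the limit. Continuity prevents any loss of Monge-Ampère mass outside the very stable locus. This forces strict positivity at one point, and Hecke modifications then spread it to all stable bundles.

In higher rank our result is only partial. In §5 we prove semipositivity, assuming compactness of the Hecke operator. We do not treat genus two or parabolic structures, and we do not claim that the metric is Kähler-Einstein.

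## §1. Some Basic Results on the Hecke Correspondence.

Fix $x\in X$ with a local parameter $\tau$, and take the two determinants to be $\mathcal O$ and $\mathcal O(x)$. The variety $M_1$ is smooth, $M_0$ is normal, and $-K_{M_i}=2L_i$ for ample line bundles $L_i$ [Drézet-Narasimhan89]. We identify positive half-densities with metrics on $L_i$.

Let $\mathcal H$ be the variety of pairs $E\subset F$ with $F\in M_1$ and $F/E\cong\mathbb C_x$ (cf. [Narasimhan-Ramanan78]). The bundle $E$ is semistable, so there are morphisms
$$M_0\xleftarrow{\ q\ }\mathcal H\xrightarrow{\ p\ }M_1 .$$
The map $p$ is a $\mathbb P^1$-bundle, and $q$ is a smooth $\mathbb P^1$-fibration over $M_0^s$. Moreover (cf. [Bertram-Szenes93])
$$K_{\mathcal H}=-p^*L_1-q^*L_0 .$$
In other words,
$$p^*L_1=K_{\mathcal H/M_1}+q^*L_0,\qquad q^*L_0=K_{\mathcal H/M_0}+p^*L_1. \tag{$*$}$$

By $(*)$, integration along the fibers turns a metric on $L_0$ into a metric on $L_1$, and a metric on $L_1$ into a metric on $L_0|_{M_0^s}$. We denote both operations by $H$. Since $\mathcal H$ is projective, the isomorphism in $(*)$ is unique up to a scalar. Hence, with a suitable choice of that scalar, $H$ is the operator $H_x$ of [EFK23].

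For nonnegative half-densities $u$ on $M_0^s$ and $v$ on $M_1$, Fubini's theorem gives
$$\langle Hu,v\rangle=\int_{\mathcal H}q^*u\cdot p^*v=\langle u,Hv\rangle. \tag{$**$}$$

If $E$ is not stable, it contains a line bundle $\ell$ of degree $0$. This $\ell$ is saturated in $F$ and determines $E\subset F$. The pairs $(F,\ell)$ depend on at most $g+h^1(\ell^2(-x))-1=2g-1$ parameters, while $\dim\mathcal H=3g-2$. Thus the complement of $\mathcal H^\circ=q^{-1}(M_0^s)$ has codimension at least two.

**Lemma 1.1** (cf. [Lange-Narasimhan83]). *A bundle $F\in M_1$ has only finitely many line subbundles of degree $0$. Hence all but finitely many points of $p^{-1}(F)$ lie in $\mathcal H^\circ$.*

*Proof of Lemma 1.1.* Two distinct such subbundles $\ell,\ell'$ give a map $\ell\oplus\ell'\to F$ which degenerates at exactly one point $y$. Thus $\ell\otimes\ell'\cong\mathcal O(x-y)$. If $\ell\cong\ell'$, some combination of the two inclusions vanishes at $y$, contrary to the stability of $F$. So distinct subbundles are not isomorphic.

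Suppose there are infinitely many. Then the closed set $\{\ell\in\mathrm{Pic}^0(X):\mathrm{Hom}(\ell,F)\neq0\}$ contains an irreducible curve $B$, and $B+B\subset x-X$. Hence $B+b=x-X$ for every $b\in B$. The curve $x-X$ is then invariant under infinitely many translations, which is impossible for $g\geq 2$. ∎

Fix an even $k$ with $kL_1$ very ample, and a basis $\sigma=(\sigma_j)$ of its sections. Let $h$ be the metric on $L_1$ with weight $\frac1k\log\|\sigma\|^2$. For a function $f$ on $M_1$ set
$$Pf=H^2(fh)/h .$$

**Proposition 1.2.** *If $f$ is continuous, the integral $Pf$ converges absolutely at every point of $M_1$ and defines a continuous function.*

*Proof of Proposition 1.2.*

Step 1: The integral.

Let $Z$ be the variety of chains $F\supset E\subset F'$, where $F\in M_1$ and both inclusions have colength one at $x$. It is a $\mathbb P^1$-bundle over $\mathcal H$. The projection $a:Z\to M_1$ to $F$ is smooth and projective, and its fibers $Z_F$ are surfaces. Write $e$ for the map to $F'\in M_1$, defined where $F'$ is stable, and put
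$$\mathcal L=a^*L_1-K_{Z/M_1}.$$

Over $\mathcal H^\circ$ the bundle $F'$ is stable, and $(*)$ gives $\mathcal L=e^*L_1$. The remaining locus has codimension at least two. Therefore this identification holds wherever $e$ is defined, and the $e^*\sigma_j$ extend to sections of $k\mathcal L$ on $Z$, again denoted by $\sigma_j$.

For a family $\mathcal F$ of bundles on $X$ write $\mathcal D(\mathcal F)=\det R\Gamma(X,\mathcal End\,\mathcal F)^{-1}$. For a stable family this is the pullback of $-K_{M_1}$. By the same extension argument, $2\mathcal L=\mathcal D(\mathcal F')$ on all of $Z$, where $\mathcal F'$ is the family of the bundles $F'$.

By Lemma 1.1,
$$Pf(F)=\int_{Z_F}(f\circ e)\,d\nu_F ,$$
where locally $\nu_F$ is $\|\sigma\|^{-2/k}$ times a smooth relative volume form.

Step 2: The unstable points of $Z_F$.

Suppose $F'$ is unstable. The intersection of its destabilizing line subbundle with $E$ is a line subbundle $\ell\subset F$ of degree $0$, and the destabilizing subbundle is $\ell(x)$. Choose a local frame $e_1,e_2$ of $F$ at $x$ such that $e_1$ generates $\ell$. Then
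$$E=\langle e_1,\tau e_2\rangle,\qquad F'=\langle\tau^{-1}e_1,\tau e_2\rangle .$$
So the chain is determined by $\ell$, and by Lemma 1.1 the sections $\sigma_j$ have finitely many common zeros on $Z_F$.

**Claim 1.3.** *Through each of these points there is a smooth disc in $Z_F$ on which some $\sigma_j$ vanishes to order exactly $k$.*

*Proof of Claim 1.3.* Local coordinates $(\alpha,\gamma)$ on $Z_F$ are given by the lattices
$$F'_{\alpha,\gamma}=\langle\tau^{-1}(e_1+(\alpha+\gamma\tau)e_2),\ \tau e_2\rangle .$$
Put $N=\mathcal Hom(\ell(x),F'/\ell(x))=\ell^{-2}(-x)$. The Kodaira-Spencer class of the direction $(\alpha,\gamma)$ projects to the class in $H^1(N)$ of the principal part $\alpha\tau^{-2}+\gamma\tau^{-1}$. The directions for which this class vanishes form a space of dimension $h^0(N(2x))\le1$. Choose a disc $\Delta$ in any other direction.

On $X\times\Delta$ let $\mathcal F''$ be the kernel of the map from $\mathcal F'$ onto the quotient $\ell^{-1}$ of its central fiber. This is the elementary transformation of [Langton75]. The central fiber of $\mathcal F''$ is the extension
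$$0\to\ell^{-1}\to F''\to\ell(x)\to0$$
defined by the above nonzero class, and is therefore stable. So $e$ extends over $\Delta$, and the $\sigma_j$ generate $\mathcal D(\mathcal F'')^{k/2}$.

The intersection $\mathcal End\,\mathcal F'\cap\mathcal End\,\mathcal F''$ has cokernel $N$ in the first sheaf and $N^{-1}$ in the second, both supported on the central fiber. Since $\chi(N)-\chi(N^{-1})=-2$, we get
$$\mathcal D(\mathcal F'')=\mathcal D(\mathcal F')\otimes\mathcal O_\Delta(-2\cdot0).$$
The claim follows. ∎

Step 3: Integrability.

Take coordinates $(s,t)$ centered at a common zero, such that the disc is $\{s=0\}$ and $\sigma_1(0,t)$ has order $k$. By Weierstrass preparation, $\int|\sigma_1(s,t)|^{-2c}\,|dt|^2$ is bounded uniformly in small $s$ whenever $c<1/k$. Since the common zero is isolated, $\|\sigma\|\ge c_0|s|^{b}$ for some $b,c_0>0$. Hence, for $0<\theta<1$,
$$\|\sigma\|^{-2(1+\varepsilon)/k}\le C\,|\sigma_1|^{-2(1+\varepsilon)(1-\theta)/k}\,|s|^{-2b\theta(1+\varepsilon)/k}.$$
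The right side is integrable if first $\theta$ and then $\varepsilon>0$ are taken small.

We now use the semicontinuity theorem [Demailly-Kollár01, Theorem 0.2]. It says that if psh functions $\phi_i$ converge to $\phi$ in $L^1_{loc}$, and $e^{-(1+\varepsilon)\phi}$ is integrable near a compact set, then $e^{-\phi_i}\to e^{-\phi}$ in $L^1$ near that set. Thus, in local product charts for $a$, the density of $\nu_F$ depends continuously on $F$ in $L^1$.

The function $f\circ e$ is bounded, and is continuous outside a closed set which meets each fiber in finitely many points. The proposition follows. ∎

By an $m$-chain we mean a sequence
$$F=F_0\supset E_1\subset F_1\supset\dots\supset E_m\subset F_m$$
of colength one inclusions at $x$. We call it stable if all its members are stable.

**Lemma 1.4.** *There is an $m$ such that, for every $F\in M_1$, the end point map from stable $m$-chains starting at $F$ to $M_1$ is dominant.*

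*Proof of Lemma 1.4.* The $m$-chains starting at $F$ form a tower of $\mathbb P^1$-bundles. The stable ones form a Zariski open subset, which is nonempty by Lemma 1.1.

Any two bundles in $M_1$ are isomorphic over the affine curve $X-x$, compatibly with their determinants. So every bundle in $M_1$ is obtained from $F$ by replacing its lattice at $x$ with one of the form $\langle\tau^{-j}e_1,\tau^je_2\rangle$, and is therefore the end point of a $j$-chain. As $M_1$ is not a countable union of proper subvarieties, some $m$ works for the given $F$.

If $m$ works, so does $m+1$, since we may append a stable step $F_m\supset E\subset F_m$. Dominance amounts to the surjectivity of a differential at one point, so it is open in $F$. We conclude by the compactness of $M_1$. ∎

Each point of $\mathcal H^\circ$ lies on one fiber of $p$ and one fiber of $q$. Let $V$ be a stable bundle of either degree, and let $w\in\mathcal H^\circ$ lie in the fiber over $V$. The tangent line at $w$ of the other fiber projects to a subspace
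$$l_w\subset T_VM_i=H^1(\mathcal End_0V).$$

**Lemma 1.5.** *Assume $h^0(\mathcal O(2x))=1$. Then every nonempty open subset of the fiber over $V$ contains points $w_1,w_2\in\mathcal H^\circ$ for which $l_{w_1}$ and $l_{w_2}$ are distinct lines.*

*Proof of Lemma 1.5.* Moving along the other fiber replaces the lattice $\langle e_1,e_2\rangle$ of $V$ by $\langle e_1,e_2+t\tau^{-1}e_1\rangle$, where $e_1$ spans the line in $V_x$ given by $w$. So $l_w$ is the image of the nilpotent line in $\mathfrak{sl}(V_x)$ attached to $w$ under the coboundary map
$$\mathfrak{sl}(V_x)\to H^1(\mathcal End_0V).$$

The kernel of this map consists of the residues of sections $A\in H^0(\mathcal End_0V(x))$. As $\det A\in H^0(\mathcal O(2x))$ is constant, all these residues are nilpotent. The kernel therefore has dimension at most one, and the map has rank at least two. Any nonempty open part of the nilpotent conic spans $\mathfrak{sl}(V_x)$, and the assertion follows. ∎

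## §2. Key Positivity Lemma after Berndtsson.

Part (i) below is a case of [Berndtsson09] and [Berndtsson-Păun08]. We give the argument because we need the strict version (ii) for singular weights.

Let $B\subset\mathbb C^n$ be a ball. If $\varphi$ is the weight of a metric on $-K_{\mathbb P^1}$ over $B\times\mathbb P^1$, then $e^{-\varphi}$ is a measure on each fiber.

**Key Lemma 2.1.** *Suppose that $\varphi$ is psh and that*
$$\Phi(b)=-\log\int_{\{b\}\times\mathbb P^1}e^{-\varphi}$$
*is finite and continuous.*

*(i) The function $\Phi$ is psh.*

*(ii) Let $w_1,w_2$ lie over $b\in B$. Suppose that near these points $dd^c\varphi\ge\eta$ for a smooth semipositive form $\eta$. Suppose also that the kernel of $\eta$ at $w_i$ is a line which projects onto a line $l_i\subset T_bB$, and that $l_1\ne l_2$. Then $\Phi$ is strictly psh near $b$.*

*Proof of Lemma 2.1.* Let $z$ be a fiber coordinate. For a Hermitian form $\omega$ which is positive on $\partial_z$, and $\xi\in TB$, put
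$$\omega^\flat(\xi)=\min_{c\in\mathbb C}\,\omega(\xi+c\,\partial_z).$$
This is monotone and continuous in $\omega$.

First let $\varphi$ be smooth and strictly psh on the fibers. Write $\mathbb E$ for the average with respect to the probability measure $e^{\Phi-\varphi}$ on a fiber. Differentiation gives
$$\Phi_{\xi\bar\xi}=\mathbb E\,\varphi_{\xi\bar\xi}-\mathbb E\,|\varphi_\xi-\mathbb E\varphi_\xi|^2 .$$
The function $v=\varphi_\xi-\mathbb E\varphi_\xi$ is orthogonal to the holomorphic functions on $\mathbb P^1$. So it is the minimal solution of $\bar\partial v=\bar\partial\varphi_\xi$, and Hörmander's estimate gives $\mathbb E|v|^2\le\mathbb E(|\varphi_{\xi\bar z}|^2/\varphi_{z\bar z})$. Therefore
$$dd^c\Phi(\xi)\ \ge\ \mathbb E\,(dd^c\varphi)^\flat(\xi). \tag{$\diamondsuit$}$$

In general, convolve $\varphi$ with an approximate identity $\rho_j$ on the group $\mathbb C^n\times PGL_2$, shrinking $B$ slightly. Set
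$$\varphi_j=(1-\tfrac1j)\,\rho_j*\varphi+\tfrac1j\,\varphi_{FS},$$
where $e^{-\varphi_{FS}}$ is the round probability measure. These weights are smooth, psh, strictly psh on the fibers, and locally bounded above uniformly in $j$. Let $\Phi_j$ be the corresponding functions on $B$.

The fiber integral is $PGL_2$-invariant, so Jensen's inequality gives
$$e^{-\Phi_j}\le(1-\tfrac1j)\,\rho_j*e^{-\Phi}+\tfrac1j .$$
Upper semicontinuity gives $\limsup\varphi_j\le\varphi$, and hence $\liminf e^{-\Phi_j}\ge e^{-\Phi}$ by Fatou's lemma. Thus the $\Phi_j$ are locally uniformly bounded and converge pointwise to $\Phi$. Now (i) follows from $(\diamondsuit)$.

For (ii), the forms $\eta^\flat_{w_1}$ and $\eta^\flat_{w_2}$ have kernels $l_1$ and $l_2$. So there is $c>0$ such that, for each unit vector $\xi$, one of them is at least $2c$ on $\xi$. Near the $w_i$ we have $dd^c\varphi_j\ge\eta_j$, where $\eta_j\to\eta$ uniformly. Hence there are fixed product neighborhoods $U_i$ of $w_i$ such that, for large $j$ and each unit $\xi$, we have $(dd^c\varphi_j)^\flat(\xi)\ge c$ throughout $U_1$ or throughout $U_2$.

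The measures $e^{\Phi_j-\varphi_j}$ give the $U_i$ mass bounded below, uniformly for fibers near $b$. So $(\diamondsuit)$ bounds $dd^c\Phi_j$ below by a fixed positive form near $b$, and this bound passes to the limit. ∎

**Corollary 2.2.** *If $u$ is a continuous metric on $L_1$ with psh weight, then $Hu$ on $M_0^s$ and $H^2u$ on $M_1$ are continuous metrics with psh weights.*

*Proof of Corollary 2.2.* Over $M_0^s$ the map $q$ is smooth and proper, so $Hu$ is continuous. Over a small ball, $(*)$ identifies $p^*L_1$ with $-K_{\mathbb P^1}$, and Lemma 2.1 (i) shows that $Hu$ has psh weight.

The weight of $q^*Hu$ is psh on $\mathcal H^\circ$. It extends to a psh weight on $\mathcal H$, since the complement has codimension at least two. By Proposition 1.2 the metric $H^2u$ is continuous, so Lemma 2.1 (i) applies to $p$ as well. ∎

## §3. Construction of the Ground State.

**Theorem 3.1.** *There are $\beta>0$ and a continuous, positive, square integrable, $J[2]$-invariant half-density $\psi=(\psi_0,\psi_1)$ on $M_0^s\sqcup M_1$ with the following properties.*

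*(i) For every continuous metric $u$ on $L_1$, the sequence $\beta^{-2j}H^{2j}u$ converges uniformly to a positive multiple of $\psi_1$.*

*(ii) $H\psi=\beta\psi$, the norm of $H$ on $L^2$ is $\beta$, and $\beta$ is a simple eigenvalue.*

*(iii) $H_y\psi=\beta(y)\psi$ for all $y\in X$, where $\beta(y)$ is positive and continuous.*

*Proof of Theorem 3.1.* (i) Take $m$ as in Lemma 1.4. The $m$-chains form a smooth proper family over $M_1$. We have
$$P^mf(F)=\int f(F_m)\,d\nu_F^{(m)},$$
where $\nu^{(m)}_F$ is a measure on the stable chains starting at $F$. Its density is positive, and jointly continuous in $F$ and the chain.

By Proposition 1.2 the total mass $P^m1(F)$ is continuous. Scheffé's lemma then shows that, in a local smooth trivialization of the family, the density depends continuously on $F$ in $L^1$.

Fix $F$ and $\varepsilon>0$. By Lemma 1.4 the end point map is a submersion on an open set of full $\nu_F^{(m)}$-measure. Using a cutoff function, we write $\nu^{(m)}_{G}$, for $G$ near $F$, as the sum of a measure of mass less than $\varepsilon$ and a continuous density with compact support in the submersive locus. The pushforward of the latter has a density on $M_1$ depending continuously on $G$.

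It follows that the measure $f\mapsto P^mf(F)$ depends continuously on $F$ in total variation. By the Arzelà-Ascoli theorem, $P^m$ is compact on $C(M_1)$. By dominance, $P^m$ sends every nonzero continuous $f\ge0$ to an everywhere positive function.

The Krein-Rutman theorem [Krein-Rutman48] states that the spectral radius of such an operator is a positive, algebraically simple eigenvalue with an everywhere positive eigenfunction $f_1$, and that the rest of the spectrum lies in a smaller disc. Since $P$ commutes with $P^m$, we have $Pf_1=\beta^2f_1$ for some $\beta>0$. Hence $\beta^{-2j}P^jf$ converges uniformly to a multiple of $f_1$ for every continuous $f$. The multiple is positive if $f>0$, since then $f\geq cf_1$ for some $c>0$.

Put $\psi_1=f_1h$ and $\psi_0=\beta^{-1}H\psi_1$. They are $J[2]$-invariant by the uniqueness of $f_1$.

(ii) By construction $H\psi=\beta\psi$, and $(**)$ gives $\|\psi_0\|=\|\psi_1\|<\infty$. For $u,v\geq 0$ the Cauchy-Schwarz inequality gives
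$$\int_{\mathcal H}q^*u\cdot p^*v\le\Big(\int_{\mathcal H}q^*\frac{u^2}{\psi_0}\cdot p^*\psi_1\Big)^{1/2}\Big(\int_{\mathcal H}q^*\psi_0\cdot p^*\frac{v^2}{\psi_1}\Big)^{1/2}=\beta\,\|u\|\,\|v\| .$$
So $\|H\|=\beta$. By (i) and the density of continuous half-densities, the contractions $\beta^{-2j}H^{2j}$ converge strongly on $L^2(M_1)$ to an operator of rank one. Thus $\beta$ is simple.

(iii) Modifications at distinct points may be performed in either order, so $H_y$ commutes with $H$ [EFK23]. It therefore preserves the line spanned by $\psi$. For $u\geq 0$ nonzero and continuous with compact support in $M_0^s$, the eigenvalue is
$$\beta(y)=\langle H_yu,\psi_1\rangle/\langle u,\psi_0\rangle ,$$
which is positive and continuous in $y$. ∎

## §4. Positivity of Curvature: Rank Two.

We need the differential equation for Hecke operators proved in [EFK23]. In the normalization used there, $H_y$ is a section of $|K_X|^{-1}$ in the variable $y$, which we now regard as a local coordinate.

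**Theorem 4.1** ([EFK23]). *There is a holomorphic family $D(y)$ of global holomorphic second order differential operators on $K^{1/2}$, the quantum Hitchin Hamiltonians, such that*
$$\partial_y^2(H_yu)=H_y(D(y)u)$$
*for every smooth invariant half-density $u$ with compact support in the stable locus. The principal symbol of $D(y)$, as a function of the Higgs field $A\in H^0(\mathcal End_0V\otimes K_X)=T_V^*M_i$, is a nonzero constant multiple of $\operatorname{tr}A(y)^2$.*

(The equation is an identity between derivatives of the kernel of $H_y$, which is a smooth density along the Hecke correspondence. It therefore extends to the stable locus from any dense open subset. Since the kernel is symmetric, transposition moves the differential operator from one side of $H_y$ to the other without changing its principal symbol.)

**Corollary 4.2.** *The ground state is real-analytic on the very stable locus.*

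*Proof of Corollary 4.2.* Multiply the equation by a test function $\chi(y)$, integrate by parts in $y$, and pair with $\psi$. Both $|H_yu|$ and $|H_y(D(y)u)|$ are at most $C\psi$, and $\psi\in L^2$, so Fubini's theorem applies. Theorem 3.1 (iii) gives
$$\langle D_\chi u,\psi\rangle=c_\chi\langle u,\psi\rangle,\qquad D_\chi=\int\chi(y)\beta(y)D(y),\qquad c_\chi=\int\beta\,\partial_y^2\chi .$$
Thus $(D_\chi^t-c_\chi)\psi=0$ as a distribution.

Since $\beta>0$, the symbols of finitely many of the $D_\chi$ span all linear functions of the quadratic differential $\operatorname{tr}A^2$. At a very stable bundle these have no common zero except $A=0$. So $\psi$ solves an overdetermined elliptic system with analytic coefficients there, and is real-analytic. ∎

**Theorem 4.3 = Main Theorem.** *The weight of $\psi$ is strictly psh on all of $M_0^s\sqcup M_1$, and assertions (i), (ii), (iii) of §0 hold.*

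*Proof of Theorem 4.3.* Assertion (iii) of §0 follows from Theorem 3.1 and Corollary 2.2.

Step 1: Semipositivity.

Apply assertion (iii) to the metric $h$ of §1. The weight of $\psi_1$ is then a uniform limit of psh weights, so it is psh. By Corollary 2.2 the same holds for $\psi_0=\beta^{-1}H\psi_1$.

Step 2: Strict positivity at one point.

Let $\omega$ be the curvature of $\psi_1$ and let $n=3g-3$. The potentials of $\omega$ are continuous. By [Bedford-Taylor82], the measure $\omega^n$ is defined, has total mass $L_1^n>0$, and gives no mass to proper analytic subsets.

All this mass therefore lies on the very stable locus, where $\omega$ is a smooth semipositive form by Corollary 4.2. So $\omega$ is positive definite at some point. In particular, the open set
$$S\subset M_0^s\sqcup M_1$$
on which the weight of $\psi$ is strictly psh meets $M_1$.

Step 3: Propagation.

By Theorem 3.1 (iii), $\psi$ does not depend on $x$. We may thus choose $x$ with $h^0(\mathcal O(2x))=1$.

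Let $w\in\mathcal H^\circ$ join the stable bundles $V$ and $V'$, in either order, and suppose that $V'\in S$. We claim that $V\in S$.

Near $V$, the weight of $\psi$ is, up to a constant, the function $\Phi$ of Lemma 2.1. The corresponding $\varphi$ is the pullback of the weight of $\psi$ by the other projection, extended across $\mathcal H-\mathcal H^\circ$ as in Corollary 2.2 if necessary. That projection is a submersion near $w$. Since $V'\in S$, we have $dd^c\varphi\ge\eta$ near $w$, where $\eta$ is the pullback of a local Kähler form. The kernel of $\eta$ is the tangent line of the other fiber.

By Lemma 1.5 there are points $w_1,w_2$ over $V$, close to $w$, at which these kernels project onto distinct lines. Lemma 2.1 (ii) gives $V\in S$, as claimed.

Now let $F\in M_1$. By Lemma 1.4, the end points of stable $m$-chains starting at $F$ contain a dense Zariski open set. One of them therefore lies in $S$. Applying the claim backwards along the chain gives $F\in S$. Every bundle in $M_0^s$ is joined to a bundle in $M_1$, so it lies in $S$ too.

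This proves assertion (i) of §0. Together with Corollary 4.2 it gives assertion (ii). ∎

**Remark 4.4.** The proof of Corollary 4.2 shows that $\partial_y^2\beta=t(y)\beta$ with $t$ holomorphic. As $\beta$ is real, the function $\beta\,\partial\bar\partial\beta-|\partial\beta|^2$ is then constant. So $\beta^{-2}|dy|^2$ has constant curvature, and is a multiple of the hyperbolic metric of $X$. Our Kähler potential thus comes from the eigenfunction attached to the uniformizing oper, as one expects from the genus zero case in [EFK22].

## §5. Positivity of Curvature: Higher Rank.

Let $H$ now be the Hecke operator for $PGL_r$ given by colength one modifications at $x$. Its adjoint $H^*$ is given by the opposite modifications. We have no substitute for Proposition 1.2 in this setting, and the following statement is conditional.

**Proposition 5.1.** *Assume that $H$ is compact on $L^2$. Then, on some component of the stable locus, $H^*H$ has an eigenfunction with eigenvalue $\|H\|^2$ whose weight is psh.*

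*Proof of Proposition 5.1.* We work on the smooth stack of all $PGL_r$-bundles, and call a half-density psh if its weight is psh on smooth charts.

Both projections of the Hecke stack are $\mathbb P^{r-1}$-fibrations. Over a small chart $B$, the isomorphism defining $H$ in [EFK23] identifies the pullback of a half-density with a metric $e^{-\varphi}$ on $-K_{\mathbb P^{r-1}}$ over $B\times\mathbb P^{r-1}$. The Hecke transform is its fiber integral. By [Berndtsson-Păun08], if $\varphi$ is psh, then $-\log\int e^{-\varphi}$ either is $-\infty$ almost everywhere or agrees almost everywhere with a psh function. Thus $H$ and $H^*$ preserve the class of square integrable psh half-densities.

The operator $H^*H$ is compact, preserves components, and has a nonnegative kernel. So on some component it has a nonnegative eigenfunction with eigenvalue $\|H\|^2$. Let $M$ be the corresponding moduli space of semistable rank $r$ bundles with fixed determinant. It is Gorenstein and Fano [Drézet-Narasimhan89], and it has rational singularities, being a GIT quotient of a smooth variety.

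Take $J[r]$-invariant pluri-anticanonical sections without common zeros on $M$. They extend across the unstable locus of the stack, which has codimension at least two, and define a psh half-density $u$. This half-density is positive, and it is square integrable because $M$ has canonical singularities.

The sequence $\|H\|^{-2j}(H^*H)^ju$ consists of psh half-densities. It converges in $L^2$ to the projection of $u$ on the top eigenspace, which is nonzero since $u>0$.

The weights extend to psh weights on the normal projective variety $M$. Modulo constants, such weights form a compact set in $L^1$, as one sees on a resolution. Passing to a subsequence which converges almost everywhere, we find that the limit is a constant multiple of a psh half-density. The constant is finite and nonzero because the limit is a nonzero element of $L^2$. ∎

## §6. References.

[Bedford-Taylor82]; E. Bedford-B.A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1-40

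[Berman13]; R. Berman, Relative Kähler-Ricci flows and their quantization, Anal. PDE 6 (2013), 131-180

[Berndtsson09]; B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009), 531-560

[Berndtsson-Păun08]; B. Berndtsson-M. Păun, Bergman kernels and the pseudoeffectivity of relative canonical bundles, Duke Math. J. 145 (2008), 341-378

[Bertram-Szenes93]; A. Bertram-A. Szenes, Hilbert polynomials of moduli spaces of rank 2 vector bundles II, Topology 32 (1993), 599-609

[Brascamp-Lieb76]; H.J. Brascamp-E.H. Lieb, On extensions of the Brunn-Minkowski and Prékopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366-389

[Braverman-Kazhdan06]; A. Braverman-D. Kazhdan, Some examples of Hecke algebras for two-dimensional local fields, Nagoya Math. J. 184 (2006), 57-84

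[Demailly-Kollár01]; J.-P. Demailly-J. Kollár, Semi-continuity of complex singularity exponents and Kähler-Einstein metrics on Fano orbifolds, Ann. Sci. École Norm. Sup. 34 (2001), 525-556

[Drézet-Narasimhan89]; J.-M. Drézet-M.S. Narasimhan, Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques, Invent. Math. 97 (1989), 53-94

[EFK22]; P. Etingof-E. Frenkel-D. Kazhdan, Analytic Langlands correspondence for $PGL_2$ on $\mathbb P^1$ with parabolic structures over local fields, Geom. Funct. Anal. 32 (2022), 725-831

[EFK23]; P. Etingof-E. Frenkel-D. Kazhdan, Hecke operators and analytic Langlands correspondence for curves over local fields, Duke Math. J. 172 (2023), 2015-2071

[Krein-Rutman48]; M.G. Krein-M.A. Rutman, Linear operators leaving invariant a cone in a Banach space, Uspekhi Mat. Nauk 3 (1948), 3-95

[Lange-Narasimhan83]; H. Lange-M.S. Narasimhan, Maximal subbundles of rank two vector bundles on curves, Math. Ann. 266 (1983), 55-72

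[Langton75]; S. Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. 101 (1975), 88-110

[Laumon88]; G. Laumon, Un analogue global du cône nilpotent, Duke Math. J. 57 (1988), 647-671

[Narasimhan-Ramanan78]; M.S. Narasimhan-S. Ramanan, Geometry of Hecke cycles I, in C.P. Ramanujam, a tribute, Springer-Verlag (1978), 291-345

[Polishchuk26]; A. Polishchuk, Compactness of Hecke operators for $PGL_2$-bundles over local fields, arXiv:2612.36478 (2026)

[Tsuji10]; H. Tsuji, Dynamical construction of Kähler-Einstein metrics, Nagoya Math. J. 199 (2010), 107-122
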